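# AN INDUCTIVE PROOF OF THE DOUC–MOULINES–ROSENTHAL BOUNDS FOR TIME-INHOMOGENEOUS MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Drift and minorization conditions give explicit bounds on the speed at which a Markov chain forgets its initial distribution. A widely used bound is due to Rosenthal [*J. Amer. Statist. Assoc.* **90** (1995) 558–566]. Douc, Moulines and Rosenthal [*Ann. Appl. Probab.* **14** (2004) 1643–1665] extended it to $f$-norms and to time-inhomogeneous chains. We prove their theorem, with the same assumptions and constants, by a single induction on the number of steps. The proof needs no coupled process, change of measure, count of visits or supermartingale. It also gives a somewhat stronger inequality.

## 1. Time-homogeneous case.

### 1.1. *Introduction.*

Throughout, $(\mathcal X,\mathcal B(\mathcal X))$ is a measurable space, all sets and functions are measurable, and $\xi,\xi'$ are probability measures on $\mathcal X$. For $f:\mathcal X\to[1,\infty)$ and a finite signed measure $\mu$, write $\|\mu\|_f=\sup_{|\phi|\le f}|\mu(\phi)|$. The choice $f\equiv1$ gives $\|\mu\|_{\rm TV}$. By the Hahn decomposition and monotone convergence, the supremum may be restricted to bounded $\phi$. Put

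$$\Delta g(x,x'):=g(x)-g(x').$$

Since $\xi(g)-\xi'(g)=(\xi\otimes\xi')(\Delta g)$ for bounded $g$, every Markov kernel $K$ satisfies

$$\|\xi K-\xi'K\|_f\le\sup\{(\xi\otimes\xi')(|\Delta K\phi|):\ \phi\text{ bounded},\ |\phi|\le f\}.\tag{1}$$

Our aim is a short proof of the main theorem of Douc, Moulines and Rosenthal [(2004), Theorem 8], a paper we call DMR. That theorem bounds (1) for $K=P_1\cdots P_n$ and builds on Rosenthal (1995) and Roberts and Tweedie (1999). The original proof constructs a coupled chain with a bell variable. It then rewrites the law of the uncoupled paths in terms of an auxiliary chain, splits according to the number of visits to the coupling set, and controls the paths with few visits by a supermartingale. The simplest earlier proof known to us is that of Rosenthal (2002), which treats homogeneous chains in total variation. It keeps the coupling, the count of visits and the supermartingale [see also Roberts and Rosenthal (2004) and Jiang et al. (2020)].

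Short proofs are known for other bounds. Hairer and Mattingly (2011) obtain a one-step contraction in a well-chosen weighted norm, and Qin and Hobert (2022) obtain one from Hölder's inequality. Brown and Khare (2026) use a two-term recursion when $PV$ is bounded. The assumptions and conclusions of these papers differ from those of DMR.

From Hairer and Mattingly (2011) we borrow the idea of bounding $|\Delta Pg|$ pointwise, separately on and off the coupling set. The constants, and the alternative between many and few visits that lies behind them, come from Rosenthal (1995), Roberts and Tweedie (1999) and DMR. What we add is the observation that the DMR bounds belong to a *family* of inequalities that reproduces itself in one step. Off the coupling set, an inequality follows from the same inequality one step earlier. On the coupling set, it follows from another member of the family.

Section 1.3 shows the idea in the homogeneous case. Section 2 proves the full theorem, using only (1) and Lemma 1 from this section.

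### 1.2. *Assumptions and lemma.*

Let $P$ be a Markov kernel on $\mathcal X$. The minorization condition is the following.

**(A1)** For some $\bar C\subset\mathcal X\times\mathcal X$ and $\varepsilon\in[0,1]$, each $(x,x')\in\bar C$ admits a probability measure $\nu_{x,x'}$ with $P(x,\cdot)\ge\varepsilon\nu_{x,x'}$ and $P(x',\cdot)\ge\varepsilon\nu_{x,x'}$.

As in DMR, the drift condition is stated for a Markov kernel $P^*$ on $\mathcal X\times\mathcal X$, which is arbitrary apart from its marginals:

- for $(x,x')\notin\bar C$, the marginals of $P^*(x,x';\cdot)$ are $P(x,\cdot)$ and $P(x',\cdot)$;
- for $(x,x')\in\bar C$, the marginals of $(1-\varepsilon)P^*(x,x';\cdot)$ are $P(x,\cdot)-\varepsilon\nu_{x,x'}$ and $P(x',\cdot)-\varepsilon\nu_{x,x'}$.

In DMR, $P^*$ is written $\bar P$ off $\bar C$ and $\bar R$ on $\bar C$.

**(A2)** For some $\bar V:\mathcal X\times\mathcal X\to[1,\infty)$, $\lambda\in(0,1)$ and $b\ge0$, we have $P^*\bar V\le\lambda\bar V+b\mathbf 1_{\bar C}$.

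**LEMMA 1.** *Assume* (A1). *Every bounded $g$ satisfies*

$$|\Delta Pg|\le(1-\varepsilon\mathbf 1_{\bar C})\,P^*|\Delta g|.$$

PROOF. The integral $P^*\Delta g$ depends only on the marginals of $P^*$. Off $\bar C$ they give $P^*\Delta g=\Delta Pg$. On $\bar C$ they give $(1-\varepsilon)P^*\Delta g=\Delta Pg$, because the two terms $\varepsilon\nu_{x,x'}(g)$ cancel. Take absolute values. □

### 1.3. *Main time-homogeneous result.*

Let $B=1\vee\big((1-\varepsilon)\lambda^{-1}\sup_{\bar C}P^*\bar V\big)$. Here we take $B$ finite, a restriction that Section 2 removes.

**THEOREM 2** (DMR, Theorem 2). *Assume* (A1) *and* (A2), *and let $f(x)+f(x')\le2\bar V(x,x')$ for all $x,x'$. Put $v=(\xi\otimes\xi')(\bar V)$. For $1\le j\le n+1$,*

$$\|\xi P^n-\xi'P^n\|_{\rm TV}\le2(1-\varepsilon)^j\mathbf 1(j\le n)+2\lambda^nB^{j-1}v,$$

$$\|\xi P^n-\xi'P^n\|_f\le2(1-\varepsilon)^j\Big(\frac b{1-\lambda}+\lambda^nv\Big)\mathbf 1(j\le n)+2\lambda^nB^{j-1}v.$$

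PROOF. Let $\phi$ be bounded with $|\Delta\phi|\le2\bar V$, and put $u_n=(P^*)^n|\Delta\phi|$. We show by induction on $n$ that, for all $j\ge0$,

$$|\Delta P^n\phi|\le(1-\varepsilon)^j\mathbf 1(j\le n)\,u_n+2\lambda^nB^{j-1}\bar V.\tag{2}$$

For $j=0$, iterate Lemma 1. For $n=0$ and $j\ge1$, use $B\ge1$. For $n,j\ge1$, apply Lemma 1 to $g=P^{n-1}\phi$. Off $\bar C$, insert (2) for $(n-1,j)$ and use $P^*\bar V\le\lambda\bar V$. On $\bar C$, insert (2) for $(n-1,j-1)$ and use $(1-\varepsilon)P^*\bar V\le\lambda B\bar V$. Both cases give (2).

If $|\phi|\le1$, then $u_n\le2$. If $|\phi|\le f$, then $u_n\le2(P^*)^n\bar V\le2\lambda^n\bar V+2b/(1-\lambda)$. Conclude by (1). □

## 2. Time-inhomogeneous case.

Now the kernel used at step $k\ge1$ is $P_k$, and all the constants may vary with $k$. A pair of real numbers $(\alpha,\beta)$ takes over the role of the index $j$ in the induction.

### 2.1. *Assumptions and lemma.*

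**(NS1)** Each $P_k$ satisfies (A1), with a set $\bar C_k$ and a constant $\varepsilon_k\in[0,1]$.

Let $P_k^*$ be associated with $P_k$ as in Section 1.2.

**(NS2)** For some functions $\bar V_k:\mathcal X\times\mathcal X\to[1,\infty)$ and constants $\lambda_k\in[0,1]$ and $b_k\ge0$, indexed by $k\ge0$,

$$P_k^*\bar V_k\le\lambda_{k-1}\bar V_{k-1}+b_{k-1}\mathbf 1_{\bar C_k},\qquad k\ge1.$$

The sign of $b_k$ is implicit in DMR. Empty products equal 1. Put

$$\Lambda_n=\prod_{k=0}^{n-1}\lambda_k,\qquad B_k=1\vee\Big((1-\varepsilon_k)\lambda_{k-1}^{-1}\sup_{\bar C_k}P_k^*\bar V_k\Big).$$

Thus $B_k$ is the least number in $[1,\infty]$ such that $(1-\varepsilon_k)B_k^{-1}P_k^*\bar V_k\le\lambda_{k-1}$ on $\bar C_k$, where $1/\infty=0$. We take this as the definition when the formula is indeterminate. Since $\bar V_{k-1}\ge1$,

$$\begin{aligned}P_k^*\bar V_k&\le\lambda_{k-1}\bar V_{k-1}&&\text{off }\bar C_k,\\(1-\varepsilon_k)B_k^{-1}P_k^*\bar V_k&\le\lambda_{k-1}\bar V_{k-1}&&\text{on }\bar C_k.\end{aligned}\tag{3}$$

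Call $(\alpha,\beta)\in[0,\infty)^2$ *admissible* for a finite set $I$ of times if every $S\subset I$ satisfies

$$\prod_{i\in S}(1-\varepsilon_i)\le\alpha\qquad\text{or}\qquad\prod_{i\in S}B_i\le\beta.\tag{4}$$

**LEMMA 3.** *Assume* (NS1) *and* (NS2). *If $(\alpha,\beta)$ is admissible for $\{1,\dots,n\}$ and $\phi$ is bounded with $|\Delta\phi|\le2\bar V_n$, then*

$$|\Delta P_1\cdots P_n\phi|\le\alpha\,P_1^*\cdots P_n^*|\Delta\phi|+2\beta\Lambda_n\bar V_0.$$

PROOF. For $0\le k\le n$, put

$$g_k=P_{k+1}\cdots P_n\phi,\qquad U_k=P^*_{k+1}\cdots P^*_n|\Delta\phi|,\qquad W_k=2\lambda_k\cdots\lambda_{n-1}\bar V_k.$$

We show by downward induction on $k$ that

$$|\Delta g_k|\le\alpha U_k+\beta W_k\quad\text{for every }(\alpha,\beta)\text{ admissible for }\{k+1,\dots,n\}.\tag{5}$$

The case $k=0$ is the lemma. For $k=n$, condition (4) with $S=\varnothing$ gives $\alpha\ge1$ or $\beta\ge1$, and (5) holds because $|\Delta g_n|=U_n\le W_n$.

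Suppose that (5) holds for some $k\ge1$, and let $(\alpha,\beta)$ be admissible for $\{k,\dots,n\}$.

*Off $\bar C_k$.* The same pair is admissible for $\{k+1,\dots,n\}$. By Lemma 1, (5) and (3),

$$|\Delta g_{k-1}|\le P_k^*(\alpha U_k+\beta W_k)\le\alpha U_{k-1}+\beta W_{k-1}.$$

*On $\bar C_k$.* If $\varepsilon_k=1$, then $\Delta g_{k-1}=0$ by Lemma 1. Otherwise, (4) for the sets $S$ that contain $k$ shows that $\big(\alpha/(1-\varepsilon_k),\,\beta/B_k\big)$ is admissible for $\{k+1,\dots,n\}$. By Lemma 1, (5) and (3),

$$|\Delta g_{k-1}|\le(1-\varepsilon_k)P_k^*\Big(\frac{\alpha}{1-\varepsilon_k}U_k+\frac{\beta}{B_k}W_k\Big)\le\alpha U_{k-1}+\beta W_{k-1}.\qquad\square$$

### 2.2. *Main time-inhomogeneous result.*

With $S$ ranging over the subsets of $\{1,\dots,n\}$, define

$$(1-\varepsilon)_{j,n}=\max_{|S|=j}\prod_{i\in S}(1-\varepsilon_i),\qquad B_{j,n}=\max_{|S|=j}\prod_{i\in S}B_i,$$

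and put

$$D_n=\Lambda_n(\xi\otimes\xi')(\bar V_0)+\sum_{k=0}^{n-1}b_k\prod_{l=k+1}^{n-1}\lambda_l.$$

A bound in which $B_{j-1,n}=\infty$ is read as vacuous.

**THEOREM 4** (DMR, Theorem 8). *Assume* (NS1) *and* (NS2), *and let $f_n(x)+f_n(x')\le2\bar V_n(x,x')$ for all $x,x'$. For $1\le j\le n+1$,*

$$\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{\rm TV}\le2(1-\varepsilon)_{j,n}\mathbf 1(j\le n)+2\Lambda_nB_{j-1,n}(\xi\otimes\xi')(\bar V_0),$$

$$\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{f_n}\le2(1-\varepsilon)_{j,n}D_n\mathbf 1(j\le n)+2\Lambda_nB_{j-1,n}(\xi\otimes\xi')(\bar V_0).$$

PROOF. Let $\phi$ be bounded. If $|\phi|\le1$, then $|\Delta\phi|\le2\le2\bar V_n$ and $P_1^*\cdots P_n^*|\Delta\phi|\le2$. If $|\phi|\le f_n$, then $|\Delta\phi|\le2\bar V_n$, and iterating (NS2) gives $(\xi\otimes\xi')(P_1^*\cdots P_n^*|\Delta\phi|)\le2D_n$. By Lemma 3 and (1), every pair $(\alpha,\beta)$ admissible for $\{1,\dots,n\}$ therefore satisfies

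$$\begin{aligned}\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{\rm TV}&\le2\alpha+2\beta\Lambda_n(\xi\otimes\xi')(\bar V_0),\\\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{f_n}&\le2\alpha D_n+2\beta\Lambda_n(\xi\otimes\xi')(\bar V_0).\end{aligned}\tag{6}$$

Take $\alpha=(1-\varepsilon)_{j,n}\mathbf 1(j\le n)$ and $\beta=B_{j-1,n}$. Since $1-\varepsilon_i\le1\le B_i$, the first inequality in (4) holds when $|S|\ge j$ and the second holds when $|S|<j$. So this pair is admissible. □

REMARK 1. The bounds (6) are more general than Theorem 4. Condition (4) compares the two products over the same set $S$, whereas $(1-\varepsilon)_{j,n}$ and $B_{j-1,n}$ are maximized separately. In coupling terms, $S$ stands for the set of steps that start in the coupling set.

### 2.3. *Application to rates of convergence.*

Another choice of admissible pair gives a rate directly, with no optimization over an integer $j$.

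**PROPOSITION 5.** *Under the assumptions of Theorem* 4, *suppose that $1-\varepsilon_k\le B_k^{-r}$ for some $r>0$ and all $k\le n$, and that $m:=\Lambda_n(\xi\otimes\xi')(\bar V_0)\in(0,\infty)$. Then*

$$\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{\rm TV}\le4m^{r/(1+r)},$$

$$\|\xi P_1\cdots P_n-\xi'P_1\cdots P_n\|_{f_n}\le2(1+D_n)m^{r/(1+r)}.$$

PROOF. Let $t>0$. If $\prod_{i\in S}B_i>t$, then $\prod_{i\in S}(1-\varepsilon_i)\le t^{-r}$. Hence $(t^{-r},t)$ is admissible. Apply (6) with $t=m^{-1/(1+r)}$. □

REMARK 2. For a homogeneous chain with $0<\varepsilon<1$ and $1<B<\infty$, take $r=-\log(1-\varepsilon)/\log B$. The resulting rate $\lambda^{r/(1+r)}$ is that of DMR, Proposition 3, where $B$ is replaced by an upper bound. Estimates of this shape are also obtained from Hölder's inequality [see Qin and Hobert (2022) and the references therein].
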